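\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{ex}[Def]{Example}
\newtheorem{rem}[Def]{Remark}
\theoremstyle{plain}
\newtheorem{prop}[Def]{Proposition}
\newtheorem{thm}[Def]{Theorem}
\newtheorem{lem}[Def]{Lemma}
\newtheorem{cor}[Def]{Corollary}
\newtheorem*{thm*}{Theorem}
\newtheorem*{con*}{Conjecture}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\fS}{\mathfrak S}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\demo}{\hfill$\triangle$}

\title{Finite free and classical convolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 26C10, 46L54; Secondary: 15A42, 60E15}

\begin{document}

\begin{abstract}
We prove that, in every degree, the root distribution of a finite free convolution is dominated by the classical convolution of the root distributions on all test functions with nonnegative fourth derivative. This inequality is predicted by a conjecture of Hein\"avaara, and his comparison of free and classical convolution is its limit in large degree. We derive it from an inequality for stable polynomials that also applies to random sums of Hermitian matrices. For centered polynomials we show that Boolean convolution gives a lower bound.
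\end{abstract}
\maketitle

\section{Introduction}
Let $p=\prod_{i=1}^d(z-a_i)$ and $q=\prod_{i=1}^d(z-b_i)$ be polynomials with real roots. Their \emph{finite free convolution} is
$$p\boxplus_d q=\frac1{d!}\sum_{\pi\in\fS_d}\prod_{i=1}^d(z-a_i-b_{\pi(i)}).$$
By a theorem of Walsh \cite{Wal} it again has only real roots. Marcus, Spielman and Srivastava \cite{MSS} identified it as the expected characteristic polynomial of a sum of randomly rotated matrices. We write $\mu_p=\frac1d\sum_{i=1}^d\delta_{a_i}$ for the \emph{root distribution} of $p$. There are thus three natural ways of adding $\mu_p$ and $\mu_q$: the measure $\mu_{p\boxplus_dq}$, the free convolution $\mu_p\boxplus\mu_q$, and the classical convolution
$$\mu_p*\mu_q=\frac1{d^2}\sum_{i,j=1}^d\delta_{a_i+b_j}.$$

These measures share their first three moments, which suggests the following way of comparing them. A function $f$ on an interval is \emph{$4$-convex} if it is twice continuously differentiable and $f''$ is convex. Examples are $e^{tx}$, as well as $|x-t|^r$ and $\max(x-t,0)^r$ for real $r\geq3$. For compactly supported probability measures on $\R$ we write $\mu\preceq\nu$ if
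$$\int f\dd\mu\leq\int f\dd\nu\quad\textrm{for all $4$-convex }f:\R\to\R.$$
Hein\"avaara \cite{Hei} recently proved that $\mu\boxplus\nu\preceq\mu*\nu$ always holds. His original motivation was to find such an inequality in finite degree, where he proposed the following \cite[Conj.~5.2]{Hei}:

\begin{con*}[Hein\"avaara]
We have $\mu_{p\boxplus_dq}\preceq\mu_p\boxplus\mu_q$.
\end{con*}

This is supported by what is known about the extreme roots. The roots of $p\boxplus_dq$ lie in the convex hull of the support of $\mu_p\boxplus\mu_q$, see \cite{MSS} and \cite[\S5]{Hei}. An inequality of Kunisky, Spielman and Yu \cite{KSY} further implies that the largest root does not decrease when $p$ and $q$ are replaced by their squares.

Together with Hein\"avaara's theorem, the conjecture predicts an inequality between the roots of $p\boxplus_dq$ and the $d^2$ sums $a_i+b_j$. To our knowledge this inequality was open as well. We prove it in all degrees.

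\begin{thm*}
We have $\mu_{p\boxplus_dq}\preceq\mu_p*\mu_q$. In other words, the roots $\lambda_1,\ldots,\lambda_d$ of $p\boxplus_dq$ satisfy
$$\sum_{i=1}^df(\lambda_i)\leq\frac1d\sum_{i,j=1}^df(a_i+b_j)$$
for every $4$-convex function $f$.
\end{thm*}

Letting $d\to\infty$ recovers $\mu\boxplus\nu\preceq\mu*\nu$. So our result implies Hein\"avaara's inequality and is implied by his conjecture. We do not prove the conjecture itself.

The theorem is a consequence of an inequality for multiaffine stable polynomials. Characteristic polynomials of Hermitian matrices with a variable diagonal belong to this class too. For them we find that a random rotation is not needed, and that a random permutation is enough.

\begin{thm*}
Let $A$ be a Hermitian matrix with eigenvalues $a_1,\ldots,a_d$ and let $b\in\R^d$. For every $4$-convex function $f$ we have
$$\frac1{d!}\sum_{\pi\in\fS_d}\tr f\big(A+\diag(b_{\pi(1)},\ldots,b_{\pi(d)})\big)\leq\frac1d\sum_{i,j=1}^df(a_i+b_j).$$
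\end{thm*}

Note that for $f(x)=e^{tx}$ this follows by averaging the Golden--Thompson inequality. Finally, we complement the upper bound by a lower bound in terms of the Boolean convolution $\uplus$ of Speicher and Woroudi \cite{SW}.

\begin{thm*}
If $\mu_p$ and $\mu_q$ have mean zero, then $\mu_p\uplus\mu_q\preceq\mu_{p\boxplus_dq}$.
\end{thm*}

\section{Outline}
A polynomial $h\in\R[x_1,\ldots,x_d]$ is \emph{stable} if it has no zero whose coordinates all have positive imaginary part. It is \emph{multiaffine} if it has degree at most one in each variable. We call a multiaffine polynomial \emph{monic} if the coefficient of $x_1\cdots x_d$ is one.

\begin{Def}
Let $h$ be monic, multiaffine and stable. For $b\in\R^d$ we let
$$h_b(z)=h(z-b_1,\ldots,z-b_d).$$
This is a monic polynomial of degree $d$ whose roots $\lambda_1,\ldots,\lambda_d$ are real. For a function $f$ defined at these roots we put $\Phi_f(b)=f(\lambda_1)+\cdots+f(\lambda_d)$.
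\end{Def}

For $\pi\in\fS_d$ we write $\pi b=(b_{\pi(1)},\ldots,b_{\pi(d)})$. Our main result, proved in Section~\ref{sec:main}, is the following.

\begin{thm}\label{thm:main}
Let $h\in\R[x_1,\ldots,x_d]$ be monic, multiaffine and stable, and let $a_1,\ldots,a_d$ be the roots of $h_0$. Let $b\in\R^d$ and let $f$ be $4$-convex on a compact interval $J$ that contains all sums $a_i+b_j$. Then
$$\frac1{d!}\sum_{\pi\in\fS_d}\Phi_f(\pi b)\leq\frac1d\sum_{i,j=1}^df(a_i+b_j).$$
\end{thm}

With $e=(1,\ldots,1)$, the right-hand side is the average of the values $\Phi_f(b_je)$. If all mixed second partial derivatives of $\Phi_f$ were nonnegative, then the theorem would be an instance of the rearrangement inequality of Lorentz \cite{Lor}. This is not the case, as Example~\ref{ex:path} shows. However, these derivatives have a nonnegative sum across every partition of the variables into two sets. We prove this in Section~\ref{sec:stable} with the help of a determinantal representation. In Section~\ref{sec:sym} we show that for symmetric functions this weaker property suffices.

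Section~\ref{sec:appl} contains the applications to finite free convolutions and to matrices. The lower bound is proved in Section~\ref{sec:bool}.

\section{Mixed derivatives}
Let $[d]=\{1,\ldots,d\}$. For $S\subset[d]$ we denote by $S^c$ its complement, by $e_S\in\R^d$ its indicator vector, and by $\partial_S=\sum_{j\in S}\partial_j$ the derivative in direction $e_S$.

\subsection{Stable polynomials}\label{sec:stable}
In this subsection $h\in\R[x_1,\ldots,x_d]$ is monic, multiaffine and stable, and $a_1,\ldots,a_d$ are the roots of $h_0$. We use the theorem of Helton and Vinnikov in the form given by Lewis, Parrilo and Ramana. Transferring matrix inequalities to polynomials by means of this theorem is a well-known technique, see for example \cite{Gur}.

\begin{thm}[\cite{HV,LPR}]\label{thm:hv}
Let $g\in\R[z,s,w]$ be homogeneous of degree $d$ with $g(1,0,0)=1$. Assume that $g(z,s,w)$ has only real roots in $z$ for all $s,w\in\R$. Then there are real symmetric $d\times d$ matrices $P$ and $M$ with $g=\det(zI-sP-wM)$.
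\end{thm}

\begin{lem}\label{lem:proj}
Let $b\in\R^d$ and $S\subset[d]$. There are a real symmetric $d\times d$ matrix $M$ and an orthogonal projection $P$ of $\R^d$ of rank $|S|$ such that for all $s,t\in\R$ we have
$$h_{b+se_S+te_{S^c}}(z)=\det\big(zI-M-sP-t(I-P)\big).$$
\end{lem}

\begin{proof}
The polynomial $h(ze-b-se_S)$ in $z$ and $s$ has total degree $d$. Let $g(z,s,w)$ be its homogenization. Since $h$ is monic and multiaffine, we have
$$g(z,s,0)=(z-s)^{|S|}z^{d-|S|}.$$
For real $s$ and real $w\neq0$ the roots of $g(z,s,w)$ are $w$ times those of $h_{b+(s/w)e_S}$, and so they are real. Thus Theorem~\ref{thm:hv} gives $g=\det(zI-sP-wM)$. Setting $w=0$ shows that the symmetric matrix $P$ has the eigenvalue $1$ with multiplicity $|S|$ and that its other eigenvalues are $0$. Finally, we have $h_{b+se_S+te_{S^c}}(z)=g(z-t,s-t,1)$.
\end{proof}

\begin{cor}\label{cor:range}
If $b\in[u,v]^d$, then all roots of $h_b$ lie in $[\min_ia_i+u,\ \max_ia_i+v]$.
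\end{cor}

\begin{proof}
By Lemma~\ref{lem:proj} with $S=\{j\}$, increasing $b_j$ amounts to adding a positive semidefinite matrix to $M$. Therefore the smallest and the largest root of $h_b$ are nondecreasing in each $b_j$. Now compare $b$ with $ue$ and $ve$.
\end{proof}

If $f$ is a polynomial, then $\Phi_f(b)$ is a polynomial in the coefficients of $h_b$ and hence in $b$. So we can differentiate it even where $h_b$ has multiple roots.

\begin{prop}\label{prop:cut}
Let $b\in\R^d$ and let $f$ be a polynomial that is $4$-convex on an interval containing the roots of $h_b$. Then $\partial_S\partial_{S^c}\Phi_f(b)\geq0$ for every $S\subset[d]$.
\end{prop}

\begin{proof}
Take $M$ and $P$ from Lemma~\ref{lem:proj}, so that
$$\Phi_f(b+se_S+te_{S^c})=\tr f\big(M+sP+t(I-P)\big).$$
After an orthogonal change of basis we can assume that $M=\diag(\lambda_1,\ldots,\lambda_d)$. Let
$$L_{ij}=\int_0^1f''\big((1-\theta)\lambda_i+\theta\lambda_j\big)\dd\theta.$$
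For any matrices $X$ and $Y$ we have the standard formula
$$\frac{\partial^2}{\partial s\,\partial t}\Big|_{s=t=0}\tr f(M+sX+tY)=\sum_{i,j=1}^dL_{ij}X_{ij}Y_{ji}.$$
Indeed, for $f=x^n$ both sides equal $n\sum_{k=0}^{n-2}\tr(XM^kYM^{n-2-k})$. We apply this to $X=P$ and $Y=I-P$. For $i\neq j$ we have $X_{ij}Y_{ji}=-P_{ij}^2$. Because $P^2=P$, we also have
$$X_{ii}Y_{ii}=P_{ii}-P_{ii}^2=\sum_{j\neq i}P_{ij}^2.$$
It follows that
$$\partial_S\partial_{S^c}\Phi_f(b)=\sum_{i<j}P_{ij}^2\cdot\big(f''(\lambda_i)+f''(\lambda_j)-2L_{ij}\big).$$
Each summand is nonnegative since $f''$ is convex between $\lambda_i$ and $\lambda_j$.
\end{proof}

\begin{ex}\label{ex:path}
A single mixed derivative can be negative. Let $h=\det(\diag(x)-A)$ with
$$A=\begin{pmatrix}0&1&0\\1&0&1\\0&1&0\end{pmatrix}.$$
This polynomial is stable, see the proof of Corollary~\ref{cor:perm}, and $h_0$ has the roots $0$ and $\pm\sqrt2$. The coefficient of $b_1b_3$ is $0$ in $\tr(A+\diag(b))^4$ and $6$ in $\tr(A+\diag(b))^6$. Thus $f=60x^4-x^6$, which is $4$-convex on $[-2,2]$, satisfies $\partial_1\partial_3\Phi_f(0)=-6$.\demo
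\end{ex}

\subsection{Symmetric functions}\label{sec:sym}
In this subsection we fix real numbers $u\leq v$ and a symmetric polynomial $\Psi$ in $d$ variables that satisfies
\begin{equation}\label{eq:cut}
\partial_S\partial_{S^c}\Psi(c)\geq0\quad\textrm{for all }c\in[u,v]^d\textrm{ and all }S\subset[d].
\end{equation}
We write $\psi(t)=\Psi(te)$. By symmetry we have $\partial_j\Psi(te)=\frac1d\psi'(t)$ for all $j$.

At a point whose coordinates in $S$ are all equal, every element of $S$ contributes the same amount to \eqref{eq:cut}. This lets us bound the derivative with respect to a largest coordinate.

\begin{lem}\label{lem:top}
Let $c\in[u,v]^d$ and let $c_j=t$ be a largest coordinate of $c$. Then
$$\partial_j\Psi(c)\leq\frac1d\,\psi'(t).$$
\end{lem}

\begin{proof}
For $0\leq s\leq t-u$ we define $\gamma(s)\in[u,v]^d$ by
$$\gamma_i(s)=\min(c_i+s,\,t).$$
This is a piecewise linear path from $c$ to $te$. Fix a value $s$ in the interior of one of its linear pieces and let $S=\{i:\,c_i+s\geq t\}$. Then $j\in S$ and $\gamma'(s)=e_{S^c}$. Every permutation of $S$ fixes both the point $\gamma(s)$ and the vector $e_{S^c}$. Since $\Psi$ is symmetric, the number $\partial_i\partial_{S^c}\Psi(\gamma(s))$ is therefore the same for all $i\in S$. We obtain
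$$\frac{\mathrm d}{\mathrm ds}\,\partial_j\Psi(\gamma(s))=\partial_j\partial_{S^c}\Psi(\gamma(s))=\frac1{|S|}\,\partial_S\partial_{S^c}\Psi(\gamma(s))\geq0.$$
This shows $\partial_j\Psi(c)\leq\partial_j\Psi(te)=\frac1d\psi'(t)$.
\end{proof}

Every point of $[u,v]^d$ can be reached from $ue$ by increasing only largest coordinates. Integrating the lemma along such a path gives the following.

\begin{prop}\label{prop:sym}
For all $b\in[u,v]^d$ we have $\Psi(b)\leq\frac1d\sum_{j=1}^d\psi(b_j)$.
\end{prop}

\begin{proof}
For $u\leq t\leq v$ we define $c(t)\in[u,v]^d$ by $c_i(t)=\min(b_i,t)$. This is a piecewise linear path from $ue$ to $b$. If $b_j>t$, then $c_j(t)=t$ is a largest coordinate of $c(t)$. So for $t\notin\{b_1,\ldots,b_d\}$ Lemma~\ref{lem:top} gives
$$\frac{\mathrm d}{\mathrm dt}\,\Psi(c(t))=\sum_{j:\,b_j>t}\partial_j\Psi(c(t))\leq\frac1d\sum_{j:\,b_j>t}\psi'(t).$$
Integrating from $u$ to $v$ we get
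\[\Psi(b)-\psi(u)\leq\frac1d\sum_{j=1}^d\int_u^{b_j}\psi'(t)\dd t=\frac1d\sum_{j=1}^d\psi(b_j)-\psi(u).\qedhere\]
\end{proof}

\section{Proof of the main theorem}\label{sec:main}
We first reduce to polynomial test functions.

\begin{lem}\label{lem:approx}
Every $4$-convex function $f$ on a compact interval $J$ is a uniform limit of polynomials that are $4$-convex on $J$.
\end{lem}

\begin{proof}
The Bernstein polynomials of the continuous convex function $f''$ on $J$ are convex on $J$ and converge uniformly to $f''$. We integrate them twice, choosing the constants so that value and first derivative agree with those of $f$ at one endpoint of $J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $u=\min_jb_j$ and $v=\max_jb_j$. By Corollary~\ref{cor:range} the roots of $h_c$ lie in $J$ for all $c\in[u,v]^d$. In particular, both sides of the claimed inequality only involve values of $f$ on $J$. By Lemma~\ref{lem:approx} we can thus assume that $f$ is a polynomial. Consider the symmetric polynomial
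$$\Psi(c)=\frac1{d!}\sum_{\pi\in\fS_d}\Phi_f(\pi c).$$
Applying $\partial_S\partial_{S^c}$ to the function $c\mapsto\Phi_f(\pi c)$ gives $(\partial_T\partial_{T^c}\Phi_f)(\pi c)$ with $T=\pi^{-1}(S)$. By Proposition~\ref{prop:cut} this is nonnegative for $c\in[u,v]^d$. Hence $\Psi$ satisfies \eqref{eq:cut}.

The roots of $h_{te}(z)=h_0(z-t)$ are $a_1+t,\ldots,a_d+t$, so $\psi(t)=\sum_{i=1}^df(a_i+t)$. Now Proposition~\ref{prop:sym} yields
\[\frac1{d!}\sum_{\pi\in\fS_d}\Phi_f(\pi b)=\Psi(b)\leq\frac1d\sum_{j=1}^d\psi(b_j)=\frac1d\sum_{i,j=1}^df(a_i+b_j).\qedhere\]
\end{proof}

\begin{rem}
The matrices $M$ and $P$ of Lemma~\ref{lem:proj} are chosen anew for each point and each subset. They only serve to determine the sign of one derivative. In particular, we do not need a determinantal representation of $h$ itself.
\end{rem}

\section{Convolutions and random matrices}\label{sec:appl}
From now on $p=\prod_{i=1}^d(z-a_i)$ and $q=\prod_{i=1}^d(z-b_i)$ have real roots. The \emph{polarization} of $p$ is the monic multiaffine polynomial
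\begin{equation}\label{eq:pol}
h=\frac1{d!}\sum_{\pi\in\fS_d}\prod_{i=1}^d(x_{\pi(i)}-a_i).
\end{equation}
It is symmetric and satisfies $h_0=p$ and $h_b=p\boxplus_dq$. The Grace--Walsh--Szeg\H{o} theorem \cite{Wal} says that if $h$ is symmetric and multiaffine and $x_1,\ldots,x_d$ lie in the open upper half-plane, then $h(x_1,\ldots,x_d)=h(z,\ldots,z)$ for some $z$ in that half-plane. Since $p$ has no root there, the polarization is stable.

\begin{thm}\label{thm:conv}
Let $f$ be $4$-convex on a compact interval that contains all sums $a_i+b_j$. Then
$$\int f\dd\mu_{p\boxplus_dq}\leq\int f\dd(\mu_p*\mu_q).$$
In particular, we have $\mu_{p\boxplus_dq}\preceq\mu_p*\mu_q$.
\end{thm}

\begin{proof}
Apply Theorem~\ref{thm:main} to the polynomial \eqref{eq:pol}. By symmetry we have $\Phi_f(\pi b)=\Phi_f(b)=d\int f\dd\mu_{p\boxplus_dq}$ for all $\pi\in\fS_d$.
\end{proof}

\begin{cor}
For monic polynomials $p_1,\ldots,p_k$ of degree $d$ with real roots we have
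$$\mu_{p_1\boxplus_d\cdots\boxplus_dp_k}\preceq\mu_{p_1}*\cdots*\mu_{p_k}.$$
\end{cor}

\begin{proof}
A convex combination of translates of a $4$-convex function is $4$-convex. Thus $\mu\preceq\nu$ implies $\mu*\mu_{p_k}\preceq\nu*\mu_{p_k}$, and the claim follows from Theorem~\ref{thm:conv} by induction on $k$.
\end{proof}

In order to determine the size of the gap in Theorem~\ref{thm:conv}, we recall how $\boxplus_d$ acts on coefficients \cite{MSS}. If $p=\sum_k\binom dkA_kz^{d-k}$ and $q=\sum_k\binom dkB_kz^{d-k}$, then
\begin{equation}\label{eq:coeff}
p\boxplus_dq=\sum_{k=0}^d\binom dkC_kz^{d-k}\quad\textrm{with}\quad C_k=\sum_{i=0}^k\binom kiA_iB_{k-i}.
\end{equation}
This formula extends $\boxplus_d$ to a bilinear operation on polynomials of degree at most $d$.

\begin{cor}\label{cor:gap}
Let $d\geq2$ and let $f$ be four times continuously differentiable on a compact interval $J$ that contains all sums $a_i+b_j$. There is a $\xi\in J$ such that
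$$\int f\dd(\mu_p*\mu_q)-\int f\dd\mu_{p\boxplus_dq}=\frac{d}{12(d-1)}\cdot\Var(\mu_p)\cdot\Var(\mu_q)\cdot f^{(4)}(\xi).$$
\end{cor}

\begin{proof}
Denote the left-hand side by $\ell(f)$. By Theorem~\ref{thm:conv} the linear functional $\ell$ is nonnegative on functions that are $4$-convex on $J$. In particular, it vanishes on polynomials of degree at most three. Let $m_-$ and $m_+$ be the minimum and the maximum of $f^{(4)}$ on $J$. Then $f-\frac{m_-}{24}x^4$ and $\frac{m_+}{24}x^4-f$ are $4$-convex on $J$. By the intermediate value theorem we get $\ell(f)=\frac1{24}\ell(x^4)f^{(4)}(\xi)$ for some $\xi\in J$.

It remains to compute $\ell(x^4)$. Since $\ell$ vanishes on cubics, this number does not change when we translate $p$ or $q$. So we can assume that both means are zero. Let $\alpha_k$, $\beta_k$ and $\gamma_k$ be the coefficients of $z^{d-k}$ in $p$, $q$ and $p\boxplus_dq$, with the convention that they are zero for $k>d$. Then \eqref{eq:coeff} gives
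$$\gamma_1=0,\qquad\gamma_2=\alpha_2+\beta_2,\qquad\gamma_4=\alpha_4+\beta_4+\frac{(d-2)(d-3)}{d(d-1)}\,\alpha_2\beta_2.$$
By Newton's identities we have $\sum_ia_i^2=-2\alpha_2$ and $\sum_ia_i^4=2\alpha_2^2-4\alpha_4$, and likewise for the other two polynomials. It follows that
$$\int x^4\dd\mu_{p\boxplus_dq}=\int x^4\dd\mu_p+\int x^4\dd\mu_q+\frac{4d-6}{d-1}\Var(\mu_p)\Var(\mu_q).$$
For $\mu_p*\mu_q$ the same formula holds with $6$ in place of $\frac{4d-6}{d-1}$. Hence $\ell(x^4)=\frac{2d}{d-1}\Var(\mu_p)\Var(\mu_q)$.
\end{proof}

\begin{rem}
Assume that $p$ and $q$ each have at least two distinct roots. Corollary~\ref{cor:gap} shows that Theorem~\ref{thm:conv} is strict if $f^{(4)}>0$ on $J$, and that the opposite strict inequality holds if $f^{(4)}<0$ on $J$. As $J$ can be any small interval, the condition $f^{(4)}\geq0$ is necessary for smooth $f$ in every degree $d\geq2$.
\end{rem}

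\begin{cor}[\cite{Hei}]
For compactly supported probability measures $\mu$ and $\nu$ on $\R$ we have $\mu\boxplus\nu\preceq\mu*\nu$.
\end{cor}

\begin{proof}
Choose monic polynomials $p_d$ and $q_d$ of degree $d$ with uniformly bounded real roots such that $\mu_{p_d}\to\mu$ and $\mu_{q_d}\to\nu$ weakly. Then $\mu_{p_d\boxplus_dq_d}\to\mu\boxplus\nu$ weakly, see \cite{AP,Mar}. All supports are uniformly bounded by Corollary~\ref{cor:range}, so we can pass to the limit in Theorem~\ref{thm:conv}.
\end{proof}

We now turn to matrices.

\begin{cor}\label{cor:perm}
Let $A$ be a Hermitian matrix with eigenvalues $a_1,\ldots,a_d$, let $b\in\R^d$ and let $f:\R\to\R$ be $4$-convex. Then
$$\frac1{d!}\sum_{\pi\in\fS_d}\tr f\big(A+\diag(\pi b)\big)\leq\frac1d\sum_{i,j=1}^df(a_i+b_j).$$
\end{cor}

\begin{proof}
The polynomial $h=\det(\diag(x)-A)$ is monic and multiaffine with real coefficients. If all $x_i$ have positive imaginary part, then so does $y^*(\diag(x)-A)y$ for every nonzero complex vector $y$. Thus $h$ is stable. Since $\Phi_f(b)=\tr f(A+\diag(b))$, the claim is Theorem~\ref{thm:main}.
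\end{proof}

\begin{cor}
Let $A$, $b$ and $f$ be as in Corollary~\ref{cor:perm}. Let $U$ be Haar distributed on a closed subgroup of the unitary group that contains all permutation matrices. Then
$$\E\,\tr f\big(A+U\diag(b)U^*\big)\leq\frac1d\sum_{i,j=1}^df(a_i+b_j).$$
\end{cor}

\begin{proof}
By invariance of the Haar measure, the left-hand side equals $\E\,\tr f(U^*AU+\diag(\pi b))$ for every $\pi\in\fS_d$. We average over $\pi$ and apply Corollary~\ref{cor:perm} to $U^*AU$.
\end{proof}

This covers the orthogonal and the unitary group in every dimension.

\section{Boolean convolution and a lower bound}\label{sec:bool}
For a finitely supported probability measure $\mu$ on $\R$ we consider the rational functions
$$G_\mu(z)=\int\frac{\mathrm d\mu(x)}{z-x}\qquad\textrm{and}\qquad K_\mu(z)=z-\frac1{G_\mu(z)}.$$
The \emph{Boolean convolution} of two such measures is the probability measure $\mu\uplus\nu$ determined by $K_{\mu\uplus\nu}=K_\mu+K_\nu$, see \cite{SW}. It is again finitely supported.

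Throughout this section let $d\geq2$ and assume that $\mu_p$ and $\mu_q$ have mean zero. Let $c_1,\ldots,c_{d-1}$ be the roots of $p'$ and $c_d,\ldots,c_{2d-2}$ those of $q'$. The function $1/G_{\mu_p}=d\cdot p/p'$ maps the upper half-plane into itself, so its poles are simple and have negative residues. Moreover, $K_{\mu_p}$ vanishes at infinity since the mean is zero. The same holds for $q$. Thus there are $\sigma_i\geq0$ with
\begin{equation}\label{eq:K}
K_{\mu_p}=\sum_{i=1}^{d-1}\frac{\sigma_i}{z-c_i}\qquad\textrm{and}\qquad K_{\mu_q}=\sum_{i=d}^{2d-2}\frac{\sigma_i}{z-c_i}.
\end{equation}
The next lemma says that finite free convolution spreads out each of these poles without moving its mean.

\begin{lem}\label{lem:spread}
There are finitely supported probability measures $\rho_1,\ldots,\rho_{2d-2}$ on $\R$ such that $\rho_i$ has mean $c_i$ and
$$K_{\mu_{p\boxplus_dq}}=\sum_{i=1}^{2d-2}\sigma_i\cdot G_{\rho_i}.$$
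\end{lem}

\begin{proof}
Let $r=p\boxplus_dq$. We write $\hat p=p'/d$ and $\tilde p=z\hat p-p$, so that $K_{\mu_p}=\tilde p/\hat p$, and use the same notation for $q$ and $r$. In terms of the coefficients from \eqref{eq:coeff} we have
$$\hat p=\sum_{k=0}^{d-1}\binom{d-1}kA_kz^{d-1-k}\qquad\textrm{and}\qquad\tilde p=-\sum_{k=0}^{d-1}\binom{d-1}kA_{k+1}z^{d-1-k}.$$
Since $C_{k+1}=\sum_{i=0}^k\binom ki(A_{i+1}B_{k-i}+A_iB_{k+1-i})$, this shows
\begin{equation}\label{eq:leibniz}
\hat r=\hat p\boxplus_{d-1}\hat q\qquad\textrm{and}\qquad\tilde r=\tilde p\boxplus_{d-1}\hat q+\hat p\boxplus_{d-1}\tilde q.
\end{equation}
For $1\leq i\leq d-1$ let $r_i=\frac{\hat p}{z-c_i}\boxplus_{d-1}\hat q$. By \eqref{eq:K} we have $\tilde p\boxplus_{d-1}\hat q=\sum_{i=1}^{d-1}\sigma_ir_i$. In view of \eqref{eq:leibniz} and the symmetry between $p$ and $q$, it suffices to show that $r_i/\hat r=G_{\rho_i}$ for a probability measure $\rho_i$ with mean $c_i$.

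By bilinearity, $-r_i$ is the derivative of $\hat p\boxplus_{d-1}\hat q$ with respect to the root $c_i$ of $\hat p$. We apply Lemma~\ref{lem:proj} to the polarization of $\hat q$, the point $(c_1,\ldots,c_{d-1})$ and the set $S=\{i\}$. This gives a symmetric matrix $M$ and a projection $P$ of rank one with
$$\frac{r_i}{\hat r}=\tr\big(P(zI-M)^{-1}\big).$$
By the spectral theorem this is $G_{\rho_i}$ for a probability measure $\rho_i$ on the eigenvalues of $M$. Differentiating the definition of $\hat p\boxplus_{d-1}\hat q$ as an average of products, and using that the roots of $\hat p$ and those of $\hat q$ each sum to zero, we find for $z\to\infty$ that
$$r_i=z^{d-2}\big(1+c_iz^{-1}+O(z^{-2})\big)\qquad\textrm{and}\qquad\hat r=z^{d-1}\big(1+O(z^{-2})\big).$$
Hence $G_{\rho_i}=z^{-1}+c_iz^{-2}+O(z^{-3})$, which means that $\rho_i$ has mean $c_i$.
\end{proof}

\begin{thm}\label{thm:both}
If $\mu_p$ and $\mu_q$ have mean zero, then
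$$\mu_p\uplus\mu_q\ \preceq\ \mu_{p\boxplus_dq}\ \preceq\ \mu_p*\mu_q.$$
\end{thm}

\begin{proof}
The second inequality is Theorem~\ref{thm:conv}. For the first one let $\mu=\mu_{p\boxplus_dq}$ and $\nu=\mu_p\uplus\mu_q$. We integrate the identity
$$\frac1{z-x}-\frac1{z-c_i}-\frac{x-c_i}{(z-c_i)^2}=\frac{(x-c_i)^2}{(z-c_i)^2(z-x)}$$
against the measure $\rho_i$ from Lemma~\ref{lem:spread}. The third term on the left has integral zero. Together with \eqref{eq:K} we obtain
$$G_\mu-G_\nu=G_\mu G_\nu\cdot(K_\mu-K_\nu)=G_\mu G_\nu\cdot\sum_{i=1}^{2d-2}\sigma_i\int\frac{(x-c_i)^2}{(z-c_i)^2(z-x)}\dd\rho_i(x).$$
So $G_\mu-G_\nu$ is a finite nonnegative linear combination of functions $\prod_{k=0}^4(z-x_k)^{-1}$ with real nodes $x_k$. Let $J$ be a compact interval that contains these nodes and the supports of $\mu$ and $\nu$. Let $f$ be a polynomial that is $4$-convex on $J$. Integrating along a circle around $J$ gives
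$$\int f\dd\mu-\int f\dd\nu=\frac1{2\pi\mathrm i}\oint f(z)\big(G_\mu(z)-G_\nu(z)\big)\dd z.$$
The right-hand side is a nonnegative linear combination of divided differences $f[x_0,\ldots,x_4]$. Each of them equals $f^{(4)}(\xi)/24$ for some $\xi\in J$ and is thus nonnegative. Lemma~\ref{lem:approx} extends the inequality to all $4$-convex $f$.
\end{proof}

\begin{ex}
For $p=z^2-a^2$ and $q=z^2-b^2$ we have $p\boxplus_2q=z^2-a^2-b^2$, and its root distribution equals $\mu_p\uplus\mu_q$. So the lower bound is attained for $d=2$.

For $p=q=z^3-z$ we have $p\boxplus_3q=z^3-2z$. The Boolean convolution has mass $\frac15$ at $0$ and mass $\frac25$ at each of $\pm\sqrt{5/3}$. For $f=|x|^3$ Theorem~\ref{thm:both} reads
$$\frac45\left(\frac53\right)^{3/2}\leq\frac{4\sqrt2}3\leq\frac{20}9,$$
and these numbers are approximately $1.72$, $1.89$ and $2.22$.\demo
\end{ex}

\end{document}
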